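\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qdim}{\operatorname{qdim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\newtheorem{cort}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{remt}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Nonexistence of quantum dimensions]{Nonexistence of quantum dimensions for simple vertex operator algebras}
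\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum dimension of a module $M$ for a vertex operator algebra $V$ is the limit of $\ch_qM/\ch_qV$ as $q\to1^-$. Dong, Jiao and Xu expected that this limit exists whenever $V$ is simple and $M$ is irreducible, and that it can also be computed from the dimensions of the homogeneous subspaces. We show that both statements are false. Furthermore, for simple self-dual vertex operator algebras of CFT type with convergent characters, we determine the possible sets of limit points of the ratio. They are exactly the nonempty closed subintervals of $[1,\infty]$, and each of them is attained by a simple current. The examples are obtained by coupling generalized free fields to a projective connection and an abelian connection.
\end{abstract}
\maketitle

\section{Introduction}

Quantum dimensions are a basic tool in the study of orbifolds, extensions and fusion rules of vertex operator algebras. Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra and let $M=\bigoplus_{n\geq0}M(n)$ be an irreducible $V$-module with $M(0)\neq0$. Assume that both characters converge for $|q|<1$. The quantum dimension of $M$ is
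\begin{equation}\label{eq:qdim}
\qdim_VM=\lim_{q\to1^-}\frac{\ch_qM}{\ch_qV},
\end{equation}
where the value $\infty$ is allowed. This notion is closely related to the asymptotic dimensions of \cite{KW}, and it was studied systematically by Dong, Jiao and Xu in \cite{DJX}. For rational $C_2$-cofinite vertex operator algebras satisfying a positivity condition, they proved that \eqref{eq:qdim} exists, that it lies in $\{2\cos(\pi/n)\mid n\ge3\}\cup[2,\infty)$, and that it equals $1$ exactly for simple currents. Outside the rational case, quantum dimensions have been computed from explicit character formulas, for instance for Heisenberg and Virasoro vertex operator algebras in \cite{DJX} and for singlet algebras in \cite{CM}. For quasi-lisse vertex operator algebras, the behavior of the characters at $q=1$ was obtained in \cite{AEM} from modular linear differential equations.

Two further candidates for the quantum dimension were proposed in \cite{DJX}, namely
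\begin{equation}\label{eq:other}
\lim_{n\to\infty}\frac{\dim M(n)}{\dim V_n}\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\sum_{i\le n}\dim M(i)}{\sum_{i\le n}\dim V_i}.
\end{equation}
The following questions were left open there, and an affirmative answer was expected for each (see Section 1 and Remark 3.7 of \cite{DJX}).
\begin{enumerate}
\item[(Q1)] If $V$ is simple and $M$ is irreducible, does $\qdim_VM$ exist?
\item[(Q2)] If moreover one of the three limits in \eqref{eq:qdim} and \eqref{eq:other} exists and is finite, do the other two exist and agree with it?
\end{enumerate}
In this paper we answer both questions negatively, even for self-dual $V$ of CFT type. For any $1\le\alpha\le\beta\le\infty$ we construct such a $V$ and a simple current $M$ with
\[
\liminf_{q\to1^-}\frac{\ch_qM}{\ch_qV}=\alpha,\qquad
\limsup_{q\to1^-}\frac{\ch_qM}{\ch_qV}=\beta,
\]
and we show that no other pair $(\alpha,\beta)$ can occur (Theorem \ref{thm:main}). We also give an example with $\qdim_VM=1$ in which neither limit in \eqref{eq:other} exists (Theorem \ref{thm:three}). Our counterexamples are not finitely generated, and we do not decide (Q1) and (Q2) for finitely generated $V$.

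We now explain how the examples arise. A pair of generalized free fields of weight $h$ has the operator product expansion $\psi^+(z)\psi^-(w)\sim(z-w)^{-2h}$. Any number of such pairs can be tensored together, so the resulting characters are very flexible. However, for $h\ge2$ these vertex superalgebras have no conformal vector, and the kernel $(z-w)^{-2h}$ is not preserved by a general change of coordinate. We therefore introduce commuting fields $W$ and $A$, which behave as a projective connection and an abelian connection, and we replace $(z-w)^{-2h}$ by
\[
K_h(z,w)=\exp\Big(\int_w^zA(x)\,dx\Big)\,s(z,w)^{-2h}.
\]
Here $s(z,w)=(z-w)+\cdots$ solves $(\partial_z^2+W(z))s=0$. This kernel is covariant under all changes of coordinate and all gauge transformations. Hence we may adjoin a Virasoro field $T$ and a current $B$ which generate these transformations. The fields $T$ and $B$ pair nondegenerately with $W$ and $A$, and we prove that the vertex superalgebra so obtained is simple. The same four fields serve for arbitrarily many pairs $\psi^\pm$.

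Take $b_h$ even pairs and $f_h$ odd pairs of weight $h$. Let $V$ be the even subalgebra, and let $M$ be the simple current attached to $B$. Then
\[
\frac{\ch_qM}{\ch_qV}\sim\prod_{h\ge2}\Big(\frac{1-q^h}{1-q^{h-1}}\Big)^{b_h}
\Big(\frac{1+q^{h-1}}{1+q^h}\Big)^{f_h}\qquad(q\to1^-).
\]
A factor of the first kind increases from $1$ to $h/(h-1)$. A factor of the second kind rises above $1$ when $1-q$ is of order $1/h$, and then returns to $1$. Odd pairs of widely separated weights thus make the ratio oscillate.

Several ingredients of this construction are classical. For projective connections and the covariant differential operators that they define, see \cite{Bol,DIZ,FB}. The fields $T$ and $W$ generate the algebra $W(2,2)$ of \cite{ZD}. Adjoining derivations together with their duals is the idea behind the double extension of quadratic Lie algebras in \cite{MR}.

The rest of the paper has five sections. In Section 2, we define the kernels $K_h$ and prove their covariance. In Section 3, we use them to construct a conformal superalgebra. In Section 4, we pass to a vertex superalgebra, compute its character and prove that it is simple. In Section 5, we prove a lower bound for the character of a module. In Section 6, we apply these results to (Q1) and (Q2).

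All vector spaces are over $\C$, and $\N$ denotes the set of nonnegative integers. We write $Y(v,z)=\sum_{n\in\Z}v_nz^{-n-1}$. A vertex operator algebra is of CFT type if $V_0=\C\vac$ and $V_n=0$ for $n<0$. Modules are ordinary modules, and brackets in superalgebras are supercommutators.

\section{The kernels $K_h(z,w)$}

In this section we introduce a differential algebra $\CO$ with an action of vector fields and functions, and we construct covariant kernels with coefficients in $\CO$. Set
\[
\CO=\C[W^{(k)},A^{(k)}\mid k\in\N],\qquad \partial W^{(k)}=W^{(k+1)},\quad\partial A^{(k)}=A^{(k+1)}.
\]
We grade $\CO$ by $\wt W^{(k)}=k+2$ and $\wt A^{(k)}=k+1$. We write $W=W^{(0)}$, $A=A^{(0)}$ and
\[
W(z)=\sum_{k\ge0}W^{(k)}\frac{z^k}{k!},\qquad A(z)=\sum_{k\ge0}A^{(k)}\frac{z^k}{k!}.
\]
Derivations of $\CO$ act on series coefficientwise, and a prime denotes the derivative of a series in its variable.

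\begin{dfnt}
For $\xi\in\C[z]$, let $T[\xi]$ and $B[\xi]$ be the derivations of $\CO$ determined by
\begin{align*}
T[\xi]W(z)&=\xi W'(z)+2\xi'W(z)+\tfrac12\xi''',& T[\xi]A(z)&=(\xi A(z))',\\
B[\xi]W(z)&=0,& B[\xi]A(z)&=\xi'.
\end{align*}
\end{dfnt}

\begin{lemt}\label{lem:der}
We have $T[1]=\partial$ and $B[1]=0$, and $T[z]$ is the weight operator. The derivations $T[z^n]$ and $B[z^n]$ lower weights by $n-1$ and $n$, respectively. For $\xi,\eta\in\C[z]$,
\[
\big[T[\xi],T[\eta]\big]=T[\xi'\eta-\xi\eta'],\qquad
\big[T[\xi],B[\eta]\big]=-B[\xi\eta'],\qquad \big[B[\xi],B[\eta]\big]=0.
\]
\end{lemt}
\begin{proof}
It suffices to evaluate each assertion on $W(z)$ and $A(z)$, and this is a direct calculation. The constant terms in the first relation agree because
\[
(\eta\xi''''+2\eta'\xi''')-(\xi\eta''''+2\xi'\eta''')=(\xi'\eta-\xi\eta')'''.\qedhere
\]
\end{proof}

Let $s(z,w)\in\CO[[z,w]]$ be the solution of
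\begin{equation}\label{eq:hill}
(\partial_z^2+W(z))s=0,\qquad s|_{z=w}=0,\qquad(\partial_zs)|_{z=w}=1.
\end{equation}
Expanding in powers of $z-w$, one sees that this equation has exactly one solution for any given initial data at $z=w$. Note that $s$ is the product of $z-w$ and a unit of $\CO[[z,w]]$ with constant term $1$.

\begin{lemt}\label{lem:s}
For $\xi\in\C[z]$, set $D_z=\xi(z)\partial_z-\frac12\xi'(z)$. Then
\[
T[\xi]s=(D_z+D_w)s,\qquad B[\xi]s=0.
\]
\end{lemt}
\begin{proof}
The second equality holds since $s$ does not involve $A$. For the first, let $H=\partial_z^2+W(z)$. From $Hs=0$ we get
\[
H(D_zs)=-\big(\xi W'+2\xi'W+\tfrac12\xi'''\big)(z)\,s=H(T[\xi]s),\qquad H(D_ws)=0.
\]
Thus $H$ annihilates $T[\xi]s-(D_z+D_w)s$, and it remains to check that this series has zero initial data. By \eqref{eq:hill}, both $T[\xi]s$ and $\partial_zT[\xi]s$ vanish at $z=w$. Also by \eqref{eq:hill}, both $(\partial_z+\partial_w)s$ and $(\partial_z+\partial_w)\partial_zs$ vanish at $z=w$. Hence at $z=w$ we have $(D_z+D_w)s=0$ and
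\[
\partial_z(D_z+D_w)s=\xi'-\tfrac12\xi'-\tfrac12\xi'+\xi(\partial_z+\partial_w)\partial_zs=0.\qedhere
\]
\end{proof}

For a positive integer $h$, set
\[
K_h(z,w)=u(z,w)\,s(z,w)^{-2h}\in(z-w)^{-2h}\CO[[z,w]],\qquad
u(z,w)=\exp\int_w^zA(x)\,dx.
\]
The properties of $K_h$ that we need are collected in the next statement.

\begin{prpt}\label{prop:K}
For $\xi\in\C[z]$ we have
\begin{align}
T[\xi]K_h&=\big(\xi(z)\partial_z+h\xi'(z)+\xi(w)\partial_w+h\xi'(w)\big)K_h,\label{eq:TK}\\
B[\xi]K_h&=(\xi(z)-\xi(w))K_h.\label{eq:BK}
\end{align}
Furthermore, the coefficient of $z^{k-2h}$ in $K_h(z,0)$ is homogeneous of weight $k$, and it equals $1$ for $k=0$.
\end{prpt}
\begin{proof}
By definition,
\[
T[\xi]u=(\xi(z)A(z)-\xi(w)A(w))u=(\xi(z)\partial_z+\xi(w)\partial_w)u
\]
and $B[\xi]u=(\xi(z)-\xi(w))u$. Together with Lemma \ref{lem:s} and the Leibniz rule, this gives \eqref{eq:TK} and \eqref{eq:BK}. The homogeneity is the case $\xi=z$, $w=0$ of \eqref{eq:TK}, and the leading coefficient is clear.
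\end{proof}

\section{The conformal superalgebra $\CC$}

This section turns the kernels $K_h$ into the products of a conformal superalgebra. Following \cite{K}, a conformal superalgebra is a $\Z_2$-graded $\C[\partial]$-module with even bilinear products $a_nb$ $(n\in\N)$, vanishing for $n\gg0$, such that
\begin{align}
&(\partial a)_nb=-na_{n-1}b,\qquad a_n(\partial b)=\partial(a_nb)+na_{n-1}b,\label{eq:sesq}\\
&a_nb=-(-1)^{|a||b|}\sum_{j\ge0}(-1)^{n+j}\frac{\partial^j}{j!}(b_{n+j}a),\label{eq:skew}\\
&a_m(b_nd)-(-1)^{|a||b|}b_n(a_md)=\sum_{j\ge0}\binom mj(a_jb)_{m+n-j}d.\label{eq:jac}
\end{align}

From now on we fix $c\in\C$ and two sequences $(b_h)_{h\ge2}$ and $(f_h)_{h\ge2}$ in $\N$. Let $I$ be a set in which each element $i$ has a weight $h_i\ge2$ and a parity, with exactly $b_h$ even and $f_h$ odd elements of weight $h$. Set
\[
\CC=\C[\partial]T\oplus\C[\partial]B\oplus\CO\oplus\bigoplus_{i\in I}\big(\C[\partial]\psi_i^+\oplus\C[\partial]\psi_i^-\big).
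\]
Here $T$, $B$ and $\CO$ are even, and $\psi_i^\pm$ has the parity of $i$. For $p\in\CO$, $i\in I$ and $n\in\N$, define
\begin{gather}
T_0T=\partial T,\quad T_1T=2T,\quad T_3T=\tfrac c2\,1_\CO,\quad T_0B=\partial B,\quad T_1B=B,\label{eq:p1}\\
T_0\psi_i^\pm=\partial\psi_i^\pm,\quad T_1\psi_i^\pm=h_i\psi_i^\pm,\quad B_0\psi_i^\pm=\pm\psi_i^\pm,\label{eq:p2}\\
T_np=T[z^n]p,\quad B_np=B[z^n]p,\label{eq:p3}\\
(\psi_i^+)_n\psi_i^-=\Res_z\,z^nK_{h_i}(z,0)\in\CO.\label{eq:p4}
\end{gather}
The products of these pairs in the opposite order are defined by \eqref{eq:skew}. All remaining products among $T$, $B$, the $\psi_i^\pm$ and the elements of $\CO$ are zero. We extend the products to $\CC$ by \eqref{eq:sesq}. This is consistent on $\CO$, since Lemma \ref{lem:der} gives $[\partial,X[\xi]]=-X[\xi']$ for $X=T,B$.

\begin{prpt}\label{prop:C}
With these products, $\CC$ is a conformal superalgebra.
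\end{prpt}
\begin{proof}
Only \eqref{eq:jac} has to be proved. In view of \eqref{eq:sesq} and \eqref{eq:skew}, we may take the three entries from $\{T,B,\psi_i^\pm\}\cup\CO$, and we may list them in any convenient order. We distinguish cases by the number of entries in $\{T,B\}$.

If this number is three, then \eqref{eq:jac} is the Jacobi identity of the Heisenberg--Virasoro conformal algebra, with central element $1_\CO$. If it is two, then \eqref{eq:jac} says that $\C[\partial]\psi_i^\pm$ and $\CO$ are modules for that algebra. This is standard for $\C[\partial]\psi_i^\pm$, and for $\CO$ it is Lemma \ref{lem:der}. If the number is zero, all double products vanish.

If it is one, all terms vanish unless the triple is $(X,\psi_i^+,\psi_i^-)$ with $X\in\{T,B\}$. Write $\psi^\pm=\psi_i^\pm$, $h=h_i$ and $K=K_h$. By \eqref{eq:BK},
\[
B_m(\psi^+_n\psi^-)=\Res_z\,z^n(z^m-\delta_{m,0})K(z,0)
=\psi^+_{m+n}\psi^-+\psi^+_n(B_m\psi^-),
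\]
which is \eqref{eq:jac} for $X=B$. The case $\xi=1$ of \eqref{eq:TK} reads $\partial K=(\partial_z+\partial_w)K$. So \eqref{eq:sesq} gives
\[
(\partial\psi^+)_n\psi^-=\Res_z\,z^n(\partial_zK)(z,0),\qquad
\psi^+_n(\partial\psi^-)=\Res_z\,z^n(\partial_wK)(z,0).
\]
Using \eqref{eq:TK} with $\xi=z^m$, we then find
\begin{align*}
T_m(\psi^+_n\psi^-)&=\Res_z\,z^n\big((z^m\partial_z+hmz^{m-1}+\delta_{m,0}\partial_w+h\delta_{m,1})K\big)(z,0)\\
&=(\partial\psi^+)_{m+n}\psi^-+mh\,\psi^+_{m+n-1}\psi^-+\psi^+_n(T_m\psi^-).
\end{align*}
This is \eqref{eq:jac} for $X=T$.
\end{proof}

\section{The vertex superalgebra $\CV$}

In this section we construct a quotient $\CV$ of the universal enveloping vertex superalgebra of $\CC$, and we show that its even part is a simple self-dual vertex operator algebra.

We first recall some facts from \cite{K,P}. The modes $a_n$ $(a\in\CC,\ n\in\Z)$ span a Lie superalgebra $\wh\CC$ with
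\begin{equation}\label{eq:comm}
[a_m,b_n]=\sum_{j\ge0}\binom mj(a_jb)_{m+n-j}.
\end{equation}
It is the direct sum of the subalgebras $\wh\CC_+$ and $\wh\CC_-$ spanned by the modes with $n\ge0$ and $n<0$, respectively. The map $a\mapsto a_{-1}$ is a linear isomorphism from $\CC$ to $\wh\CC_-$. The induced module
\[
V_\CC=\U(\wh\CC)\otimes_{\U(\wh\CC_+)}\C\cong\U(\wh\CC_-)
\]
is a vertex superalgebra generated by $\CC$. In our case $T_0$ is the translation operator of $V_\CC$, because both are derivations and they agree on $\CC$.

The elements $p_{-1}$ $(p\in\CO)$ span an abelian subalgebra of $\wh\CC_-$. Its enveloping algebra is the symmetric algebra $S(\CO)$, which we view as a subspace of $V_\CC$. Let $J$ be the kernel of the algebra homomorphism $S(\CO)\to\CO$ extending the identity of $\CO$.

\begin{lemt}\label{lem:ideal}
The subspace $\U(\wh\CC_-)J$ is an ideal of $V_\CC$.
\end{lemt}
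\begin{proof}
Let $n\ge0$. The operators $(\psi_i^\pm)_n$ and $p_n$ $(p\in\CO)$ annihilate $S(\CO)$. So by \eqref{eq:comm}, for $X=T,B$, the operator $X_n$ acts on $S(\CO)$ as the derivation extending $X[z^n]$. As $X[z^n]$ is a derivation of $\CO$, the map $S(\CO)\to\CO$ commutes with $X_n$. Hence $\wh\CC_+J\subset J$. By the PBW theorem, $\U(\wh\CC_-)J=\U(\wh\CC)J$. This subspace is stable under all modes, including $T_0$, and so it is an ideal.
\end{proof}

\begin{dfnt}
Set $\CV=V_\CC/\U(\wh\CC_-)J$, and let $V=\CV_{\bar0}$ be its even part. The elements $T$, $B$, $W$, $A$ and $\psi_i^\pm$ $(i\in I)$ are called the \emph{generators} of $\CV$. Their weights are $2$, $1$, $2$, $1$ and $h_i$, respectively.
\end{dfnt}

In $\CV$ we have $1_\CO=\vac$ and $Y(p\tilde p,z)=Y(p,z)Y(\tilde p,z)$ for $p,\tilde p\in\CO$. Fix a total order on the modes $X_n$, with $X$ a generator and $n<0$, in which the modes of $W$ and $A$ come last. An \emph{ordered monomial} is an ordered product of such modes, with no odd mode repeated, applied to $\vac$.

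\begin{prpt}\label{prop:pbw}
The ordered monomials form a basis of $\CV$. The element $T$ is a conformal vector of central charge $c$, and $L(0)$ and $B_0$ are diagonal in this basis. Let $\theta$ be the parity involution, and set
\[
Z^+(q,\zeta)=\tr_\CV\,q^{L(0)}\zeta^{B_0},\qquad Z^-(q,\zeta)=\tr_\CV\,\theta\,q^{L(0)}\zeta^{B_0}.
\]
Then
\begin{equation}\label{eq:char}
Z^\pm(q,\zeta)=\prod_{n\ge1}\frac1{(1-q^n)^2(1-q^{n+1})^2}
\prod_{h\ge2}\prod_{n\ge h}\prod_{\epsilon\in\{1,-1\}}\frac{(1\pm\zeta^\epsilon q^n)^{f_h}}{(1-\zeta^\epsilon q^n)^{b_h}}.
\end{equation}
\end{prpt}
\begin{proof}
By the PBW theorem, $\U(\wh\CC_-)$ is a free right $S(\CO)$-module on the ordered products of the negative modes of $T$, $B$ and the $\psi_i^\pm$. Since $\CV\cong\U(\wh\CC_-)\otimes_{S(\CO)}\CO$, the first assertion follows. By \eqref{eq:p1}, the modes $L(n)=T_{n+1}$ satisfy the Virasoro relations, and $L(-1)$ is the translation operator. For each generator $X$ we have $[L(0),X_n]=(\wt X-n-1)X_n$. The operator $B_0$ satisfies $[B_0,(\psi_i^\pm)_n]=\pm(\psi_i^\pm)_n$ and commutes with the modes of the other generators. Counting ordered monomials gives \eqref{eq:char}.
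\end{proof}

In particular, the weight spaces of $\CV$ are finite-dimensional. To prove simplicity we compare $\CV$ with a Fock space. Define a degree and an involution on the set of generators by
\begin{gather*}
d(T)=d(B)=1,\qquad d(W)=d(A)=-1,\qquad d(\psi_i^\pm)=0,\\
T^*=W,\qquad B^*=A,\qquad(\psi_i^+)^*=\psi_i^-.
\end{gather*}
A \emph{word} is a product $X^1_{n_1}\cdots X^r_{n_r}$ of arbitrary modes of generators. Its \emph{degree} is $\sum d(X^j)$, and its \emph{height} is $\sum\wt X^j$.

\begin{lemt}\label{lem:symbol}
Let $X$ and $X'$ be generators, and set $h=\wt X$. There is a nonzero constant $\gamma_X$ such that on $\CV$
\begin{equation}\label{eq:symbol}
[X_m,X'_n]=\delta_{X',X^*}\,\delta_{m+n,2h-2}\,\gamma_X\binom m{2h-1}+R.
\end{equation}
Here $R$ is a linear combination, finite on each vector, of words of degree less than $d(X)+d(X')$ and of height less than $\wt X+\wt X'$.
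\end{lemt}
\begin{proof}
We apply \eqref{eq:comm} and inspect \eqref{eq:p1}--\eqref{eq:p4}. Each product $X_jX'$ with $j\ge0$ has weight less than $\wt X+\wt X'$, which gives the bound on heights. Up to skew-symmetry, the nonzero scalar products are
\[
T_3W=3\vac,\qquad B_1A=\vac,\qquad(\psi_i^+)_{2h_i-1}\psi_i^-=\vac,
\]
and possibly $T_3T=\frac c2\vac$. The first three give the first term of \eqref{eq:symbol}. The last has degree $0<2d(T)$, so it belongs to $R$.

For $X\in\{T,B\}$, every other product $X_jX'$ is a multiple of $X'$ or $\partial X'$, except for the pair $(B,T)$, which follows from $(T,B)$. These terms have degree $d(X')<d(X)+d(X')$. Finally, by Proposition \ref{prop:K}, the other products $(\psi_i^+)_j\psi_i^-$ are elements of $\CO$ without constant term. Their modes are combinations of words of negative degree.
\end{proof}

We now come to the theorem on which all our examples rest.

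\begin{thm}\label{thm:simple}
The vertex superalgebra $\CV$ is irreducible as a module for itself. Its even part $V$ is a simple self-dual vertex operator algebra of CFT type. If $f_h\ne0$ for some $h$, then $\CV_{\bar1}$ is an irreducible $V$-module.
\end{thm}
\begin{proof}
For $k\in\Z$, let $F_k$ be the span of the vectors obtained by applying words of degree at most $k$ to $\vac$. Lemma \ref{lem:symbol} and induction on the height show that $F_k$ is spanned by the ordered monomials of degree at most $k$. Thus $(F_k)$ induces a finite filtration on each weight space. The space $\gr\CV=\bigoplus_kF_k/F_{k-1}$ has the classes of the ordered monomials as a basis.

The mode $X_n$ maps $F_k$ to $F_{k+d(X)}$, and so it induces an operator $\bar X_n$ on $\gr\CV$. These operators satisfy \eqref{eq:symbol} with $R=0$, and $\bar X_n\vac=0$ for $n\ge0$. Hence $\gr\CV$ is the free supercommutative algebra on the $\bar X_n$ with $n<0$. For $m\ge2h-1$, where $h=\wt X$, the operator $\bar X_m$ is a nonzero multiple of the partial derivative with respect to $\bar X^*_{2h-2-m}$. All partial derivatives occur in this way, so $\gr\CV$ is irreducible under the operators $\bar X_n$.

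Let $N$ be a nonzero submodule of $\CV$. It is graded by $L(0)$, and $\gr N$ is a nonzero subspace of $\gr\CV$ stable under all $\bar X_n$. Therefore $\gr N=\gr\CV$. Comparing the dimensions of the weight spaces gives $N=\CV$.

The submodule generated by a vector $w$ is the span of the vectors $v_nw$ with $v\in\CV$ and $n\in\Z$ (see \cite[Proposition 4.5.6]{LL}; the proof is the same for superalgebras). Taking $w\ne0$ of definite parity, we see that the $v_nw$ with $v\in V$ span the part of $\CV$ of that parity. So $V$ is simple, and $\CV_{\bar1}$ is irreducible if it is nonzero.

By Proposition \ref{prop:pbw}, $V$ is of CFT type and $V_1=\C A\oplus\C B$. Since $L(1)A=L(1)B=0$, there is a nonzero invariant bilinear form on $V$ by \cite{Li1}. It is nondegenerate because $V$ is simple.
\end{proof}

\begin{remt}
When $I$ is empty, $V$ is freely generated by $T$, $W$, $B$ and $A$. The fields $T$ and $W$ generate the universal vertex operator algebra $W(2,2)$ of \cite{ZD}, while $B$ and $A$ generate a Heisenberg vertex algebra of rank two.
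\end{remt}

\section{A lower bound for the characters of modules}

This section shows that the ratio in \eqref{eq:qdim} has no limit point below $1$. The result is used only to show that our list of examples is complete, and we claim no novelty for it. A character inequality of the same nature for M\"obius vertex algebras is proved in \cite[Section 7]{ZA}.

In this section, $U$ is an arbitrary simple self-dual vertex operator algebra of CFT type, and $M=\bigoplus_{n\in\N}M(n)$ is an irreducible $U$-module with $M(0)\neq0$. Set
\[
Z_M(q)=\sum_{n\ge0}\dim M(n)\,q^n.
\]
For homogeneous $u,v\in U$, define $\{v,u\}\in\C$ by $v_{\wt u+\wt v-1}u=\{v,u\}\vac$, and extend bilinearly.

\begin{lemt}\label{lem:pair}
The form $\{\cdot,\cdot\}$ is nondegenerate on $U_{\le n}=\bigoplus_{k\le n}U_k$ for every $n\in\N$.
\end{lemt}
\begin{proof}
Let $(\cdot,\cdot)$ be the invariant form with $(\vac,\vac)=1$, and let $Q_h=U_h\cap\ker L(1)$. Since $U_0=\C\vac$ and $L(1)U_1=0$, the representation theory of $\mathfrak{sl}_2$ gives
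\[
U=\C\vac\oplus\bigoplus_{h\ge1}\bigoplus_{a\ge0}L(-1)^aQ_h.
\]
The form $(\cdot,\cdot)$ is nondegenerate on each $Q_h$. For $v\in Q_h$ and $u\in Q_{h'}$, invariance gives $\{v,u\}=\delta_{h,h'}(-1)^h(v,u)$. Differentiating the two-point function, we obtain
\[
\{L(-1)^av,L(-1)^bu\}=\delta_{h,h'}(-1)^{a+h}\frac{\Gamma(2h+a+b)}{\Gamma(2h)}(v,u).
\]
Also $\{\vac,\vac\}=1$, and $\vac$ pairs to zero on both sides with all vectors of positive weight. The matrix $(\Gamma(2h+a+b))_{0\le a,b\le n-h}$ is positive definite, being a moment matrix of the measure $t^{2h-1}e^{-t}dt$ on $(0,\infty)$. The assertion follows.
\end{proof}

\begin{prpt}\label{prop:lower}
We have $Z_M(q)\ge Z_U(q)$ for $0<q<1$.
\end{prpt}
\begin{proof}
Let $n_1\le n_2\le\cdots$ be the weights of a homogeneous basis of $U$. Let $e_1,e_2,\dots$ be a homogeneous basis of $M$ with degrees $m_1\le m_2\le\cdots$, and let $e_k^*$ be the dual basis. Fix a positive integer $r\le\dim U$. There are homogeneous $u^i,v^i\in U_{n_i}$ $(1\le i\le r)$ such that $\det(\{v^j,u^i\})\ne0$. Indeed, by Lemma \ref{lem:pair}, the Schur complement of the Gram matrix of $U_{\le n_r-1}$ in that of $U_{\le n_r}$ is invertible, so it has nonzero minors of every size.

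By the rationality and commutativity of products \cite{FHL,LL}, the series
\[
H_{ij}(x)=x^{n_i}\langle e_1^*,Y_M(v^j,1)Y_M(u^i,x)e_1\rangle
\]
defines a rational function with no poles in $\C\setminus\{0,1\}$. Its expansions at $0$ and at $\infty$ are, respectively,
\begin{gather*}
\sum_kx^{m_k}\langle e_1^*,Y_M(v^j,1)e_k\rangle\langle e_k^*,Y_M(u^i,1)e_1\rangle,\\
\sum_kx^{-m_k}\langle e_1^*,Y_M(u^i,1)e_k\rangle\langle e_k^*,Y_M(v^j,1)e_1\rangle.
\end{gather*}
By associativity, $(1-x)^{n_i+n_j}H_{ij}(x)$ is regular at $x=1$ and has the value $\{v^j,u^i\}$ there. Hence $\det(H_{ij})$ is nonzero and has a pole of order $2\sum_{i\le r}n_i$ at $1$. For fixed $k$, the terms of either expansion form a matrix of rank at most one. By the Cauchy--Binet formula, $\dim M\ge r$, and the determinant vanishes to order at least $\sum_{i\le r}m_i$ at both $0$ and $\infty$. A rational function has as many zeros as poles, so
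\begin{equation}\label{eq:major}
\sum_{i\le r}m_i\le\sum_{i\le r}n_i.
\end{equation}

By convexity, $q^{m_i}-q^{n_i}\ge q^{n_i}(n_i-m_i)\log(1/q)$. The sequence $q^{n_i}$ is positive and nonincreasing, and \eqref{eq:major} holds for every $r$. So summation by parts gives $\sum_{i\le r}q^{m_i}\ge\sum_{i\le r}q^{n_i}$ for every $r$.
\end{proof}

\section{Applications to quantum dimensions}

We now choose the sequences $(b_h)$ and $(f_h)$ so as to answer (Q1) and (Q2). Let $U$ and $M$ be as in Section 5, and let $\lambda$ be the lowest weight of $M$. Then $\ch_qM/\ch_qU=q^\lambda Z_M(q)/Z_U(q)$, and $q^\lambda\to1$ as $q\to1^-$.

\begin{dfnt}
Assume that $Z_U$ and $Z_M$ converge for $|q|<1$. We denote by $\mathrm Q_U(M)\subset[0,\infty]$ the set of limit points of $Z_M(q)/Z_U(q)$ as $q\to1^-$.
\end{dfnt}

Thus $\qdim_UM$ exists if and only if $\mathrm Q_U(M)$ is a single point.

We shall use the following result of \cite{Li2} (see also \cite{DLM}). Let $U$ be a simple vertex operator algebra. Let $a\in U_1$ satisfy $L(n)a=0$ for $n\ge1$ and $a_na\in\delta_{n,1}\C\vac$ for $n\ge0$, and assume that $a_0$ is semisimple with integer eigenvalues. Set
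\[
\Delta(a,z)=z^{a_0}\exp\Big(\sum_{k\ge1}\frac{a_k}{-k}(-z)^{-k}\Big).
\]
Then the space $U$ with the vertex operators $Y(\Delta(a,z)v,z)$ is an irreducible weak $U$-module, and it is a simple current.

This applies to the algebra $V$ of Theorem \ref{thm:simple} with $a=B$. We denote the resulting module by $V^{(B)}$.

\begin{lemt}\label{lem:ratio}
Assume that $\sum_h(b_h+f_h)q^h$ converges for $|q|<1$. Then $V^{(B)}$ is an irreducible ordinary $V$-module of lowest weight $0$. The characters of $V$ and $V^{(B)}$ converge for $|q|<1$, and as $q\to1^-$,
\begin{equation}\label{eq:ratio}
\frac{\ch_qV^{(B)}}{\ch_qV}=(1+o(1))\prod_{h\ge2}\Big(\frac{1-q^h}{1-q^{h-1}}\Big)^{b_h}
\prod_{h\ge2}\Big(\frac{1+q^{h-1}}{1+q^h}\Big)^{f_h}.
\end{equation}
\end{lemt}
\begin{proof}
We have $B_0T=0$, $B_1T=B$ and $B_1B=0$. Hence $\Delta(B,z)T=T+z^{-1}B$, and the weight operator of $V^{(B)}$ is $L(0)+B_0$. For this operator $\psi_i^\pm$ has weight $h_i\pm1\ge1$, and the other generators keep their weights. So the eigenspaces are finite-dimensional, the lowest weight is $0$, and
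\[
Z_V(q)=\tfrac12(Z^++Z^-)(q,1),\qquad Z_{V^{(B)}}(q)=\tfrac12(Z^++Z^-)(q,q).
\]
By the assumption, the products \eqref{eq:char} with $\zeta\in\{1,q\}$ converge absolutely for $|q|<1$. The quotient $Z^+(q,q)/Z^+(q,1)$ telescopes to the product in \eqref{eq:ratio}.

If all $f_h$ vanish, then $Z^-=Z^+$ and we are done. Otherwise, for $\zeta\in\{1,q\}$, the quotient $Z^-/Z^+$ is a nonempty product of factors $(1-q^m)/(1+q^m)$ with $m\ge1$. Hence
\begin{equation}\label{eq:super}
Z^-(q,\zeta)/Z^+(q,\zeta)\to0\qquad(q\to1^-),
\end{equation}
and \eqref{eq:ratio} follows.
\end{proof}

The next two lemmas treat the two products in \eqref{eq:ratio} separately.

\begin{lemt}\label{lem:boson}
For every $\alpha\in[1,\infty]$, there are $b_h\in\{0,1\}$ such that the first product in \eqref{eq:ratio} tends to $\alpha$ as $q\to1^-$.
\end{lemt}
\begin{proof}
The factor
\[
\frac{1-q^h}{1-q^{h-1}}=1+\frac1{q^{-1}+q^{-2}+\cdots+q^{1-h}}
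\]
increases on $(0,1)$ from $1$ to $h/(h-1)$. By monotone convergence, the product tends to $\prod_h(h/(h-1))^{b_h}$. The positive numbers $\log(h/(h-1))$ tend to $0$ and have infinite sum. So every element of $[0,\infty]$ is the sum of a subseries.
\end{proof}

\begin{lemt}\label{lem:fermion}
For every $\gamma\in(0,\infty]$, there are integers $0\le f_h\le12h^2$ such that the logarithm $F(q)$ of the second product in \eqref{eq:ratio} satisfies
\[
\liminf_{q\to1^-}F(q)=0,\qquad\limsup_{q\to1^-}F(q)=\gamma.
\]
\end{lemt}
\begin{proof}
For $h\ge2$ and $0\le q\le1$, set
\[
\varphi_h(q)=\log\frac{1+q^{h-1}}{1+q^h}=\log\Big(1+\frac{q^{h-1}(1-q)}{1+q^h}\Big),\qquad
\mu_h=\max_{[0,1]}\varphi_h.
\]
Then $0\le\varphi_h(q)\le q^{h-1}(1-q)\le1/h$. Evaluating at $q=1-1/h$, where $q^{h-1}>1/3$, gives $\mu_h\ge1/(12h)$.

Let $\gamma_j=\min(\gamma,j)$. We choose inductively integers $2\le k_1<k_2<\cdots$ and numbers $0=q_0<q_1<\cdots<1$ with $q_j\ge1-2^{-j}$. We put
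\[
f_{k_j}=\lfloor\gamma_j/\mu_{k_j}\rfloor,\qquad F_j=f_{k_j}\varphi_{k_j},
\]
and $f_h=0$ for all other $h$. Note that $f_{k_j}\le12jk_j\le12k_j^2$ and
\begin{equation}\label{eq:max}
\gamma_j-1/k_j\le\max_{[0,1]}F_j\le\gamma_j.
\end{equation}
Since $F_j(q)\le12k_j^2q^{k_j-1}$, we can take $k_j$ so large that $F_j\le2^{-j}$ on $[0,q_{j-1}]$. Since $F_1,\dots,F_j$ are continuous and vanish at $1$, we can then take $q_j$ so that $F_1+\cdots+F_j\le2^{-j}$ on $[q_j,1]$.

Now $F=\sum_jF_j\ge0$. By construction, $F(q_j)\le2^{1-j}$, so the lower limit is $0$. On $[q_{j-1},q_j]$ we have $F\le\gamma_j+2^{1-j}+2^{-j}$, so the upper limit is at most $\gamma$. For large $j$, \eqref{eq:max} shows that $\max F_j>2^{-j}$, so this maximum is attained in $(q_{j-1},1)$. As $F\ge F_j$, the upper limit equals $\gamma$.
\end{proof}

Combining these lemmas with Sections 4 and 5, we obtain our main theorem.

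\begin{thm}\label{thm:main}
Let $S\subset[0,\infty]$ and $c\in\C$. The following are equivalent.
\begin{enumerate}
\item $S=\mathrm Q_U(M)$ for some simple self-dual vertex operator algebra $U$ of CFT type and central charge $c$, and some irreducible $U$-module $M$, whose characters converge for $|q|<1$.
\item $S=[\alpha,\beta]$ with $1\le\alpha\le\beta\le\infty$.
\end{enumerate}
In (1), the module $M$ can always be chosen to be a simple current. In particular, the quantum dimension of an irreducible module for a simple vertex operator algebra need not exist, even as an element of $[0,\infty]$.
\end{thm}
\begin{proof}
Assume (1). The function $Z_M/Z_U$ is continuous on $(0,1)$, so its limit points form a nonempty closed interval. By Proposition \ref{prop:lower}, this interval lies in $[1,\infty]$.

Conversely, assume (2), and choose $(b_h)$ by Lemma \ref{lem:boson}. If $\alpha=\beta$, take $f_h=0$ for all $h$. Otherwise $\alpha<\infty$, and we choose $(f_h)$ by Lemma \ref{lem:fermion} with $\gamma=\log(\beta/\alpha)$. Both sequences grow at most polynomially, so Lemma \ref{lem:ratio} applies. By Theorem \ref{thm:simple}, $V$ is simple, self-dual and of CFT type. By \eqref{eq:ratio}, the ratio $\ch_qV^{(B)}/\ch_qV$ has lower limit $\alpha$ and upper limit $\beta$.
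\end{proof}

Even when the quantum dimension exists, the restrictions that hold in the rational case disappear.

\begin{cort}
Every real number $\alpha\ge1$ is the quantum dimension of a simple current of a simple self-dual vertex operator algebra of CFT type. If $\alpha$ is rational, the algebra can be chosen to be freely generated by finitely many fields.
\end{cort}
\begin{proof}
The first assertion is the case $\alpha=\beta$ of Theorem \ref{thm:main}. If $\alpha=l/k$ with integers $l\ge k\ge1$, take $b_h=1$ for $k<h\le l$, and let all other $b_h$ and all $f_h$ be zero. Then \eqref{eq:ratio} tends to $l/k$.
\end{proof}

It remains to answer (Q2).

\begin{thm}\label{thm:three}
There are a simple self-dual vertex operator algebra $V$ of CFT type and an irreducible $V$-module $M$, whose characters converge for $|q|<1$, such that $\qdim_VM=1$ and neither limit in \eqref{eq:other} exists. More precisely, both sequences in \eqref{eq:other} have upper limit $\infty$ and lower limit at most $1$.
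\end{thm}
\begin{proof}
Take $b_h=0$ for all $h$. We choose integers $2=k_1<k_2<\cdots$, and we put $f_{k_j}=\lceil\exp(k_j^{2/3})\rceil$ and $f_h=0$ for all other $h$. The products \eqref{eq:char} with $\zeta=1$ then converge for $|q|<1$. Let $M=\CV_{\bar1}$. This module is irreducible by Theorem \ref{thm:simple}, and its lowest weight is $2$. By \eqref{eq:super},
\[
\frac{\ch_qM}{\ch_qV}=\frac{Z^+(q,1)-Z^-(q,1)}{Z^+(q,1)+Z^-(q,1)}\to1\qquad(q\to1^-).
\]

Suppose that $k_1,\dots,k_{j-1}$ have been chosen. The generators of weight at most $k_{j-1}$ are finite in number. By the usual estimate for colored partitions, they give at most $\exp(C_j\sqrt n)$ ordered monomials of weight at most $n$, where $C_j$ does not depend on $n\ge1$ or on $k_j$. Choose $k_j>k_{j-1}$ so large that
\[
\exp(k_j^{2/3})\ge j\exp(C_j\sqrt{k_j}),
\]
and set $n=k_j-2$. The space $M(n)$ contains the generators $\psi_i^\pm$ of weight $k_j$. On the other hand, no generator of weight greater than $k_{j-1}$ occurs in a monomial of weight at most $n$. Hence
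\[
\dim M(n)\ge f_{k_j}\ge j\sum_{i\le n}\dim V_i.
\]
So both sequences in \eqref{eq:other} have upper limit $\infty$.

Suppose that one of them is at least $1+\epsilon$ for all large $n$, where $\epsilon>0$. Since $Z_V(q)\to\infty$, summing against $q^n$ gives $\liminf Z_M/Z_V\ge1+\epsilon$. This contradicts $\qdim_VM=1$.
\end{proof}

\begin{remt}
If $I$ is infinite, then $V$ is not finitely generated. Indeed, a finite subset of $V$ lies in the subalgebra of $\CV$ generated by $T$, $B$, $W$, $A$ and finitely many pairs $\psi_i^\pm$, and by Proposition \ref{prop:pbw} this subalgebra does not contain $V$. If $I$ is finite, then \eqref{eq:ratio} has a limit. So our construction does not settle (Q1) or (Q2) for finitely generated vertex operator algebras.
\end{remt}

\end{document}
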